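\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
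\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\len}{length}

\title{On the $p$-primary part of Shafarevich--Tate groups of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. We prove that every finite abelian $p$-group of the form $A\times A$ is the $p$-primary part of the Shafarevich--Tate group of an elliptic curve over a number field. By a theorem of Cassels, no other finite group occurs. We then study a fixed curve $E/\Q$ over the pure fields $\Q(\sqrt[p]{a})$, by means of a presentation of the Selmer group that depends polynomially on the exponents of the primes dividing $a$. If $E$ has surjective mod $p$ representation and trivial $p$-Selmer group over $\Q(\mu_p)$, then every $A\times A$ occurs already over these fields of degree $p$. For example, every $3$-group $A\times A$ occurs for $X_1(11)$ over a pure cubic field.
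\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$, and let $p$ be a prime. Cassels \cite{Cas62} proved that if $\Sha(E/K)[p^\infty]$ is finite, then it carries a nondegenerate alternating pairing, and so has the form $A\times A$. The heuristics of Delaunay \cite{Del} and of Bhargava, Kane, Lenstra, Poonen and Rains \cite{BKLPR} predict that there is no other restriction. For $p=2$, this prediction follows from the work of Smith \cite{Smi17} on quadratic twists. For odd $p$, as far as we know, it has been open even when the field $K$ may be chosen freely. The corresponding problem for $p$-class groups was solved by Yahagi \cite{Yah}, and for $p$-class field towers by Ozaki \cite{Oza}. In this paper we solve the problem for Shafarevich--Tate groups.

\begin{theorem}\label{thm:main-1}
Let $p$ be an odd prime and $E$ an elliptic curve over a number field $k$. Assume that the image of $G_k$ in $\Aut(E[p])$ contains $\SL_2(\F_p)$, and that $\Sha(E/k)[p]=0$. Let $A$ be a finite abelian group killed by $p^e$, where $e\geq1$. Then there are infinitely many extensions $K/k$ of degree $p^e$ such that
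\[
\rank E(K)=\rank E(k)\qquad\text{and}\qquad \Sha(E/K)[p^\infty]\simeq A\times A .
\]
\end{theorem}

The finiteness of $\Sha(E/K)[p^\infty]$ is part of the conclusion.

\begin{corollary}\label{cor:all}
Let $p$ be an odd prime. A finite abelian $p$-group is isomorphic to $\Sha(E/K)[p^\infty]$ for some elliptic curve $E$ over some number field $K$ if and only if it has the form $A\times A$.
\end{corollary}

In Theorem~\ref{thm:main-1}, the degree of $K$ grows with the exponent of $A$. Most of this paper concerns the harder question of whether the degree can be kept fixed. We write $\Sel_p(E/K)$ for the $p$-Selmer group and $\Sel(E/K)$ for the $p^\infty$-Selmer group. If $\Sel_p(E/\Q)=0$ and $K/\Q$ is cyclic of degree $p$, then the norm kills $\Sel(E/K)$, which is therefore a $\Z_p[\mu_p]$-module. For $p\geq5$ this already excludes $(\Z/p^2)^2$. So we use fields that are not Galois over $\Q$.

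\begin{theorem}\label{thm:main-2}
Let $p$ be an odd prime and $E/\Q$ an elliptic curve such that $G_\Q\to\Aut(E[p])$ is surjective and $\Sel_p(E/\Q)=0$. Let $\nu\in\{0,1\}$ be the parity of $\dim_{\F_p}\Sel_p(E/\Q(\mu_p))$. There is an integer $n_0\geq0$, depending only on $E$ and $p$, with the following property. For every finite abelian $p$-group $A$, there are infinitely many fields $K=\Q(\sqrt[p]{a})$, $a\in\Z$, such that
\[
\Sel(E/K)\simeq(\Q_p/\Z_p)^{\nu}\times(\Z/p)^{n_0}\times A\times A .
\]
If $\Sel_p(E/\Q(\mu_p))=0$, then one can take $n_0=0$, so that $E(K)$ is finite and $\Sha(E/K)[p^\infty]\simeq A\times A$.
\end{theorem}

\begin{corollary}\label{cor:cubic}
Let $E$ be the curve $y^2+y=x^3-x^2$. For every finite abelian $3$-group $A$, there are infinitely many pure cubic fields $K$ such that $E(K)$ is finite and $\Sha(E/K)[3^\infty]\simeq A\times A$.
\end{corollary}

Our results concern one prime at a time. They say nothing about the prime-to-$p$ part of $\Sha(E/K)$, and they do not decide which groups occur for elliptic curves over $\Q$ itself.

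\subsection{Large Shafarevich--Tate groups}
Earlier work for odd $p$ mostly gives lower bounds. Cassels \cite{Cas64} showed that $\Sha[3]$ is unbounded over $\Q$. Kloosterman \cite{Klo} showed that $\Sha[p]$ is unbounded for curves over fields whose degree is bounded in terms of $p$. For a fixed curve, unboundedness in extensions of degree $p$ was proved by Clark and Sharif \cite{CS} and by Matsuno \cite{Mat}; see also \cite{Bar,Ces,OX}. These results produce a large subgroup, but do not determine the whole $p$-primary part. Smith \cite{Smi22} determines, under technical hypotheses, the distribution of the $p^\infty$-Selmer groups of twists by characters of order $p$. Those groups are $\Z_p[\mu_p]$-modules, so they are subject to the restriction noted above.

\subsection{Silent primes and presentations of Selmer groups}
We use two kinds of ramified primes, both taken from the work of Mazur and Rubin \cite{MR07,MR18}. Primes of the first kind replace the unramified local condition by a transverse one, and we use them to fix the number of generators of the Selmer group. At primes of the second kind, called \emph{silent}, the local cohomology of $E[p]$ vanishes.

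Ramifying at silent primes does not change the generators of a twisted Selmer group, but it does change the relations. We record the relations in a skew-Hermitian matrix, in the spirit of \cite{MR05}. The main step towards Theorem~\ref{thm:main-2} is to show that silent primes can move this matrix to any value allowed by its symmetries. The $j$-th finite differences of the matrix are controlled, to leading order, by Frobenius elements in a central extension. This is the idea behind Smith's governing expansions \cite{Smi17,Smi22}. Since we only need existence, no analytic input beyond the Chebotarev density theorem is required. Repeated use of the Cauchy--Schwarz inequality, as in \cite{Gow}, turns control of the differences into surjectivity.

\subsection{Outline of the paper}
In \S\ref{S:notation} we fix notation and state the duality theorems that we use. In \S\ref{S:cyclic} we study one cyclic step of degree $p$ and prove Theorem~\ref{thm:main-1}. In \S\ref{S:pure} we express the Selmer group over a pure field in terms of a twist over $\Q(\mu_p)$. In \S\ref{S:matrix} we construct the presentation matrix of this twist and show that it takes all admissible values. Theorem~\ref{thm:main-2} is proved in \S\ref{S:proof}.

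\section{Notation and preliminary}\label{S:notation}

Throughout, $p$ is odd and $E$ is an elliptic curve over a number field $k$. We put $V=E[p]$, $T=T_pE$ and $W=E[p^\infty]$, and we assume that the image of $G_k$ in $\Aut(V)$ contains $\SL_2(\F_p)$. Thus $H^0(k,M)=0$ for every finite module $M$ whose composition factors are all isomorphic to $V$. In particular $\Sel(E/k)[p]=\Sel_p(E/k)$.

Let $\Sigma$ be the set of places that are archimedean, above $p$, or bad for $E$. When $E$ is defined over $\Q$, we take $\Sigma$ over $\Q$, and use the same letter for a set of places of $\Q$ and for the set of places above it. We write $I_v$ for the inertia group at $v$, and $\loc_v$ for localization.

A place $v\notin\Sigma$ is \emph{silent} if $H^0(k_v,V)=0$. By local duality and the local Euler characteristic formula, all the groups $H^i(k_v,V)$ then vanish. The same follows for all successive extensions of copies of $V$, and for their direct limits.

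A \emph{Selmer structure} $\cL$ on a finite $G_k$-module $M$ of odd order is a family of subgroups $L_v\subset H^1(k_v,M)$, almost all of which are the unramified ones. We write $\cL^\perp$ for the family of their annihilators on the Cartier dual $M^*$. We use three consequences of Poitou--Tate duality; see \cite[(8.6.7), (8.6.10), (8.7.9)]{NSW} and \cite[Thm.~2.3.4]{MR04}.
\begin{enumerate}
\item[(D1)] We have
\[
\frac{|\Sel_{\cL}(M)|}{|\Sel_{\cL^\perp}(M^*)|}=\frac{|H^0(k,M)|}{|H^0(k,M^*)|}\prod_v\frac{|L_v|}{|H^0(k_v,M)|}.
\]
This remains true if, at a finite set of places, the product of the $L_v$ is replaced by any subgroup of the product of the $H^1(k_v,M)$.
\item[(D2)] If $\cL\subset\cL'$, then the image of $\Sel_{\cL'}(M)$ in $\bigoplus_v L'_v/L_v$ and the image of $\Sel_{\cL^\perp}(M^*)$ in $\bigoplus_v L_v^\perp/L_v'^\perp$ are exact annihilators of each other.
\item[(D3)] The everywhere locally trivial subgroups of $H^2(k,M)$ and $H^1(k,M^*)$ are dual to each other.
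\end{enumerate}
We also use the Cassels--Tate pairing \cite{Cas62}, \cite[I.6]{Milne}. It is a nondegenerate alternating pairing on the quotient of $\Sel(E/k)$ by its maximal divisible subgroup. Restriction and corestriction are adjoint for it.

The Weil pairing gives a nondegenerate symmetric form on $H^1(k_v,V)$. A subspace equal to its own annihilator is called \emph{Lagrangian}. The Kummer image $H^1_f(k_v,V)$ is Lagrangian, and for $v\notin\Sigma$ it is the unramified subspace.

Let $Q$ be a finite set of places outside $\Sigma$. Suppose that at each $q\in Q$ we are given a Lagrangian complement $H^1_t(k_q,V)$ to $H^1_f(k_q,V)$. We denote by
\[
S_Q\subset S(Q)\subset S^Q\subset H^1(k,V)
\]
the Selmer groups with the condition $H^1_f$ outside $Q$, and with the conditions $0$, $H^1_t$ and $H^1$, respectively, at $Q$. By (D2), if all local conditions are Lagrangian and we drop those at a finite set of places, then the enlarged Selmer group has Lagrangian image at these places. Hence
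\begin{equation}\label{eq:half}
\dim S^Q-\dim S_Q=\tfrac12\sum_{q\in Q}\dim H^1(k_q,V).
\end{equation}
For the same reason, for a further place $q$ there is a Lagrangian $L\subset H^1(k_q,V)$ with $L\cap H^1_f=\loc_qS(Q)$ and an exact sequence
\begin{equation}\label{eq:switch}
0\longrightarrow\ker\big(\loc_q|_{S(Q)}\big)\longrightarrow S(Q\cup\{q\})\longrightarrow L\cap H^1_t\longrightarrow0 .
\end{equation}

\begin{lemma}\label{lem:surj}
Let $N\geq 1$, and let $F$ be the compositum of $k(E[p^N])$ with a finite abelian $p$-extension of $k$. For every finite subspace $S\subset H^1(k,V)$, evaluation gives a surjection $G_F\to\Hom(S,V)$.
\end{lemma}

\begin{proof}
Since $F/k(V)$ is a $p$-extension, $-1\in\Aut(V)$ lifts to an involution in $\Gal(F/k)$. This involution acts as $-1$ on $E[p^N]$ and trivially on the abelian $p$-extension, so it is central. Hence $H^1(\Gal(F/k),V)=0$, and $S$ injects into $\Hom(G_F,V)$. The image of $G_F$ in $\Hom(S,V)$ is a $G_k$-submodule. As $V$ is absolutely irreducible, it has the form $\Hom(S/S',V)$, and the injectivity gives $S'=0$.
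\end{proof}

\section{Cyclic extensions of degree $p$}\label{S:cyclic}

Call a place $q\notin\Sigma$ \emph{unipotent} if its Frobenius acts on $V$ as a nontrivial unipotent element. Then $\mu_p\subset k_q$, and $H^1(k_q,V)$ is a hyperbolic plane. It has exactly two isotropic lines. One is $H^1_f$, and we call the other $H^1_t$.

\begin{lemma}\label{lem:walk}
Let $s=\dim\Sel_p(E/k)$, and let $n\geq s$ with $n\equiv s\pmod 2$. There is a set $Q$ of $n$ unipotent places with $S(Q)=0$. For this set, $\dim S^Q=n$.
\end{lemma}

\begin{proof}
Let $g\in G_k$ act on $V$ as a nontrivial unipotent. At a place with Frobenius $g$, the localization of an unramified class $x$ is given by $x(g)\in V/(g-1)V$. We may multiply $g$ by any element of $G_{k(V)}$. So, by Lemma~\ref{lem:surj} and the Chebotarev density theorem, for any $Q$ there is a new unipotent $q$ with $\loc_qS(Q)=0$. If $S(Q)\neq0$, there is also one with $\loc_qS(Q)\neq0$.

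In \eqref{eq:switch} we have $L=H^1_t$ in the first case and $L=H^1_f$ in the second. So adding $q$ changes $\dim S(Q)$ by $+1$ and $-1$, respectively. Starting from the empty set, make $(n-s)/2$ steps of the first kind and then $(n+s)/2$ of the second. The last assertion follows from \eqref{eq:half}.
\end{proof}

\begin{lemma}\label{lem:char}
Let $Q$ be a finite set of unipotent places. There are infinitely many ramified characters $\psi\colon G_k\to\F_p$ that are trivial at $\Sigma$, ramified at every place of $Q$, and otherwise ramified only at silent places.
\end{lemma}

\begin{proof}
Let $Q'$ consist of $Q$ and any one place outside $\Sigma$ whose Frobenius acts on $V$ as $-1$. That place is silent, and its completion contains $\mu_p$.

The elements of $\SL_2(\F_p)$ without eigenvalue $1$ generate this group, since they include $-u$ for every unipotent $u$. Hence the elements of $G_{k(\mu_p)}$ without eigenvalue $1$ on $V$ generate $G_{k(\mu_p)}$. It follows that every nonzero class in $H^1(k,\mu_p)$ is nonzero at infinitely many silent places. Choose a finite set $P$ of silent places, disjoint from $Q'$, that detects each of the finitely many nonzero classes unramified outside $\Sigma\cup Q'$. By (D2), the characters unramified outside $\Sigma\cup Q'\cup P$ surject onto $\bigoplus_{v\in\Sigma\cup Q'}H^1(k_v,\F_p)$. So one of them is trivial at $\Sigma$ and ramified at all of $Q'$. Varying $Q'$ gives infinitely many.
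\end{proof}

\begin{proposition}\label{prop:step}
Let $n$ be as in Lemma~\ref{lem:walk}. There are infinitely many cyclic extensions $K/k$ of degree $p$, linearly disjoint from $k(V)$, such that
\[
\dim\Sel_p(E/K)=n\qquad\text{and}\qquad p\Sel(E/K)\simeq\Sel(E/k).
\]
\end{proposition}

\begin{proof}
Take $Q$ and $\psi$ from the two lemmas. Let $K$ be the field cut out by $\psi$, and let $\sigma$ generate $\Gamma=\Gal(K/k)$. Since $K/k$ is ramified outside $\Sigma$, it is disjoint from $k(V)$. In particular $E(K)[p]=0$.

Restriction identifies $H^1(k,V)$ with $H^1(K,V)^\Gamma$. The extension is split at $\Sigma$, and there is no local cohomology at silent places. At $q\in Q$, every class in $H^1(k_q,V)$ becomes unramified over $K$. At the remaining places $K/k$ is unramified. Therefore $\Sel_p(E/K)^\Gamma=S^Q$.

We claim that $\Gamma$ acts trivially on $\Sel_p(E/K)$. As $\sigma-1$ is nilpotent, it suffices to take $x\in\Sel_p(E/K)$ with $(\sigma-1)^2x=0$ and to show that $y=(\sigma-1)x\in S^Q$ is zero. By Shapiro's lemma and the vanishing of $H^0$, the class $x$ lies in $H^1(k,V\otimes U)$, where $U$ is the kernel of $(\sigma-1)^2$ on $\F_p[\Gamma]$. The module $U$ is an extension of $\F_p$ by $\F_p$ whose class is a nonzero multiple of $\psi$, and $y$ is the image of $x$ under a surjection $U\to\F_p$. Hence $\psi\cup y=0$.

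Let $q\in Q$, and let $t$ span $H^0(k_q,V)$. The class $\psi\otimes t$ is ramified and isotropic, so it spans $H^1_t$. It is orthogonal to $\loc_qy$, because $\psi\cup y=0$. Thus $\loc_qy\in H^1_t$ for all $q\in Q$, and $y\in S(Q)=0$. This proves the claim, and $\dim\Sel_p(E/K)=n$.

Let $X$ be the Pontryagin dual of $\Sel(E/K)$. By the claim, $(\sigma-1)X\subset pX$. The norm element
\[
\mathrm N=p+\binom p2(\sigma-1)+\dots+\binom p{p-1}(\sigma-1)^{p-2}+(\sigma-1)^{p-1}
\]
therefore satisfies $(\mathrm N-p)X\subset p^2X$. By Nakayama's lemma $\mathrm NX=pX$. So $\mathrm N$ and $p$ have the same kernel on $\Sel(E/K)$, and
\[
p\Sel(E/K)\simeq\mathrm N\Sel(E/K)=\res\big(\cores\Sel(E/K)\big).
\]
Since $\res$ is injective, the two Selmer groups have the same corank, and $\res$ identifies their maximal divisible subgroups. So $\res$ is also injective on the quotients by these subgroups. By the Cassels--Tate pairing, $\cores$ is surjective on the quotients. It is surjective on the divisible subgroups because $\cores\circ\res=p$. Hence $\cores\Sel(E/K)=\Sel(E/k)$.
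\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-1}]
Let $r=\rank E(k)$, and put
\[
B_j=(\Q_p/\Z_p)^r\times p^{e-j}(A\times A)\qquad(0\leq j\leq e).
\]
Then $B_0\simeq\Sel(E/k)$ and $pB_{j+1}=B_j$. Moreover $\dim B_{j+1}[p]-\dim B_j[p]$ is even and nonnegative. A cofinitely generated $\Z_p$-module $B$ is determined up to isomorphism by $pB$ and $\dim B[p]$. So Proposition~\ref{prop:step}, applied $e$ times, gives infinitely many $K$ of degree $p^e$ over $k$ with $\Sel(E/K)\simeq B_e$. As $\rank E(K)\geq r$, the subgroup $E(K)\otimes\Q_p/\Z_p$ is the whole divisible part of $B_e$. The quotient is $\Sha(E/K)[p^\infty]\simeq A\times A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
The condition is necessary by \cite{Cas62}. For sufficiency, apply Theorem~\ref{thm:main-1} over $\Q$ to the curve $y^2+y=x^3-x^2$ of conductor $11$ if $p\neq5$, and to the curve $y^2+xy+y=x^3-x$ of conductor $14$ if $p=5$. The mod $p$ representation is surjective \cite[\S5.5]{Ser}. Both curves have analytic rank $0$ and analytic order of $\Sha$ equal to $1$ \cite{Cre}. The $p$-part of the Birch and Swinnerton-Dyer formula holds for curves of conductor less than $5000$ and analytic rank at most $1$ when $E[p]$ is irreducible \cite{Miller}. So $\Sha(E/\Q)[p]=0$.
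\end{proof}

\section{Selmer groups over pure fields}\label{S:pure}

From now on $E/\Q$ is as in Theorem~\ref{thm:main-2}, and
\[
k=\Q(\mu_p),\qquad\Delta=\Gal(k/\Q),\qquad\cO=\Z_p[\mu_p]\subset\Q_p(\mu_p).
\]
The image of $G_k$ in $\Aut(V)$ is $\SL_2(\F_p)$. Let $\omega\colon\Delta\to\Z_p^\times$ be the Teichm\"uller character, and let $\iota\in\Delta$ be complex conjugation. An element of a $\Z_p[\Delta]$-module has \emph{weight} $w\in\Z/(p-1)$ if $\Delta$ acts on it through $\omega^w$. Fix a generator $\zeta$ of $\mu_p$. Let $\pi\in\cO$ be the uniformizer with $\pi^{p-1}=-p$ and $\pi\equiv\zeta-1\pmod{\pi^2}$. It has weight $1$.

For $a\in\Q^\times$, let $\kappa_a\colon G_\Q\to\mu_p$ be the Kummer cocycle of the real $p$-th root of $a$. For each $\delta\in\Delta$ we fix a lift $\tilde\delta\in G_\Q$ that fixes all these real roots, so $\kappa_a(\tilde\delta)=1$ for all $a$.

For a finite set $P$ of primes there is a finite abelian $p$-extension $F_P/\Q$ with the following property: a prime outside $P$ splits completely in $F_P$ exactly when it is a $p$-th power in $\Q_v$ for all $v\in P$. Let $\cR$ be the set of primes $r\notin\Sigma$ that split completely in $F_\Sigma$ and whose Frobenius acts on $V$ as $-1$. This set is infinite. Its members split completely in $k$, and the places above them are silent.

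\subsection{Choice of the non-silent primes}

\begin{definition}
A prime $q\notin\Sigma$ has \emph{type} $w$ if it splits completely in $F_\Sigma$, it is a primitive root modulo $p$, and its Frobenius has eigenvalues $q^w$ and $q^{1-w}$ on $V$. A prime that has a type is called \emph{diagonal}.
\end{definition}

Let $q$ have type $w$. It is inert in $k$, and $G_{k_q}$ acts trivially on $V$. So $H^1(k_q,V)$ has dimension $4$. The subspace $H^1_f\simeq V$ has weights $w$ and $1-w$, and the quotient $H^1/H^1_f\simeq V(-1)$ has weights $w-1$ and $-w$.

The Lagrangian complements of $H^1_f$ form a torsor under the space of alternating forms on $V(-1)$. This space is a line on which $\Delta$ acts nontrivially. Since $|\Delta|$ is prime to $p$, there is exactly one $\Delta$-stable Lagrangian complement, and we call it $H^1_t$. For a set $Q$ of diagonal primes, $S_Q$, $S(Q)$ and $S^Q$ are then $\Delta$-modules.

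\begin{lemma}\label{lem:Q}
There is an $\F_p[\Delta]$-module $C$, equal to zero if $\Sel_p(E/k)=0$, with the following property. For every $n\geq0$ there is a finite set $Q$ of diagonal primes such that
\begin{enumerate}
\item $S_Q=0$ and $S^Q/S(Q)\simeq C$;
\item $S(Q)$ has a basis of $2n+\nu$ eigenvectors for $\Delta$, of which the first $n$ have weight $0$ and the next $n$ have weight $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be any finite set of diagonal primes, and put $S=S(Q)$. Let $M$ be the extension of $\Q(V)F_\Sigma$ cut out by $S$. It is Galois over $\Q$, and by Lemma~\ref{lem:surj} its group over $\Q(V)F_\Sigma$ is $\Hom(S,V)$. Let $t$ generate $\F_p^\times$, and lift $\mathrm{diag}(t^w,t^{1-w})$ to an element $g\in\Gal(M/\Q)$ of order $p-1$. If $u\in\Hom(S,V)$ commutes with $g$, then $(ug)^{p-1}=u^{-1}$. Taking primes with Frobenius $ug$, we see that, as $q$ varies over the primes of type $w$, the map $\loc_q\colon S\to H^1_f(k_q,V)$ can be any $\Delta$-equivariant map.

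The Lagrangian $L$ in \eqref{eq:switch} is $\Delta$-stable. So we have three moves.
\begin{enumerate}
\item[(a)] If $\loc_qS=0$, then $L=H^1_t$. Adding $q$ adds the weights $w-1$ and $-w$ to $S$.
\item[(b)] If $\loc_qS=H^1_f$, then $L=H^1_f$. Adding $q$ removes the weights $w$ and $1-w$.
\item[(c)] If $\loc_qS$ is the line of weight $w$, then $L$ is the sum of this line and the line of weight $w-1$ in $H^1_t$. Indeed, an isotropic line lies in exactly two Lagrangians, and $L\neq H^1_f$. Adding $q$ replaces one weight $w$ by $w-1$.
\end{enumerate}
Start from the empty set. While $\dim S\geq2$, use (c) until two of the weights have sum $1$, and then use (b). We arrive at $\dim S=\nu$. If $\nu=1$, use (c) once more, so that the generator of $S$ is ramified at the last prime. The resulting set $Q_0$ has $S_{Q_0}=0$. Put $C=S^{Q_0}/S(Q_0)$. If $\Sel_p(E/k)=0$, then $Q_0$ is empty and $C=0$.

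Now apply (a) $n$ times with $w=0$. The group $S_Q$ stays zero. So by (D2), each step enlarges $S^Q$ by $H^1/H^1_f$, which has the same weights $0$ and $-1$ that are added to $S(Q)$. Hence $S^Q/S(Q)\simeq C$.
\end{proof}

\subsection{Reduction to a twist}
Fix a set $Q$ of diagonal primes with $S_Q=0$. Fix $r_0\in\cR$, and put $a_0=r_0\prod_{q\in Q}q$. Let $a$ be the product of $a_0$ with powers of other primes of $\cR$, and let $K=\Q(\sqrt[p]{a})$.

Let $J$ be the ideal $\pi\cO$, with $g\in G_\Q$ acting by $x\mapsto\kappa_a(g)\,g(x)$. On $H^1(k_v,W\otimes J)$ we impose the usual local condition. It is zero for $v\nmid p$. At the place above $p$, where $\kappa_a$ is trivial, it is the image of $E(k_v)\otimes(\Q_p/\Z_p)\otimes J$. Let
\[
Z_a\subset X_a\subset H^1(k,W\otimes J)
\]
be the groups of classes that satisfy this condition everywhere and outside $Q$, respectively. They are $\cO$-modules with a semilinear action of $\Delta$.

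\begin{proposition}\label{prop:twist}
We have $\Sel(E/K)\simeq X_a^\Delta$ and $\pi X_a=Z_a$. As $\Delta$-modules, $X_a[\pi]=S^Q$ and $Z_a[\pi]=S(Q)$.
\end{proposition}

\begin{proof}
We have $(W\otimes J)[\pi]=T\otimes(\cO/\pi)=V$ as $G_\Q$-modules. Let $q\in Q$. A generator of tame inertia acts on $W\otimes J$ as a primitive $p$-th root of unity. So the inertia invariants are $V$ and the coinvariants vanish. Hence
\begin{equation}\label{eq:atq}
H^1_f(k_q,V)\xrightarrow{\ \sim\ }H^1(k_q,W\otimes J).
\end{equation}
The kernel of $H^1(k_q,V)\to H^1(k_q,W\otimes J)$ is thus a $\Delta$-stable complement of $H^1_f$. It is the image of the finite group $H^1(k_q,T\otimes\cO(\kappa_a))$. The $\cO$-valued Hermitian local pairing vanishes on that finite group, so the kernel is isotropic and equals $H^1_t$. Outside $Q$, the local condition on $W\otimes J$ pulls back to $H^1_f(k_v,V)$. This gives the last two assertions.

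By \eqref{eq:atq} we have $\pi X_a\subset Z_a$. Conversely, let $z\in Z_a$. The local conditions are divisible, so the obstruction in $H^2(k,V)$ to dividing $z$ by $\pi$ is locally trivial. It vanishes by (D3), since $S_Q=0$. Write $z=\pi x$. At each $v$, the class $x$ differs from an element of the local condition by the image of some $c_v\in H^1(k_v,V)$, and we can take $c_v=0$ for almost all $v$. By (D2) and $S_Q=0$, there is $c\in H^1(k,V)$ with $c\equiv c_v\pmod{H^1_f}$ for all $v\notin Q$. Then $x-c\in X_a$ and $\pi(x-c)=z$.

Finally, $J$ is isomorphic to the augmentation submodule of the permutation $\Z_p$-module on the $p$-th roots of $a$. By Shapiro's lemma,
\[
H^1(k,W\otimes J)^\Delta=H^1(\Q,W\otimes J)=\ker\big(\cores\colon H^1(K,W)\to H^1(\Q,W)\big).
\]
This group contains $\Sel(E/K)$, because $\Sel(E/\Q)=0$. It remains to compare local conditions, which may be done over $k$.

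At $\Sigma$ the Galois action on the permutation module is trivial, so the conditions agree. At silent places all local groups vanish. At $q\in Q$, every class in $H^1(k_q,W\otimes J)$ is unramified by \eqref{eq:atq}. Its image is zero, since $W$ has no unramified cohomology at a good place not above $p$. At any other place, both conditions say that the class is unramified, and inertia acts trivially on both modules, so the conditions agree. Hence $\Sel(E/K)=X_a^\Delta$.
\end{proof}

\section{The presentation matrix}\label{S:matrix}

We keep $Q$ and $a_0$, and we fix an integer $N\geq1$. Choose a basis of $S(Q)$ consisting of $s$ eigenvectors, of weights $w_1,\dots,w_s$.

\subsection{Construction}
By Lemma~\ref{lem:surj}, there is a finite set $Y$ of primes outside $\Sigma$, split completely in $k(E[p^N],\sqrt[p]{a_0})$, such that $\loc_Y$ is injective on $S(Q)$. For $v\mid y\in Y$ we have $H^1(k_v,E[p^N])=\Hom(\Q_y^\times,E[p^N])$. So
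\[
\bigoplus_{v\mid y\in Y}H^1(k_v,E[p^N])=U\oplus U',
\]
where $U$ consists of the homomorphisms that kill the units, and $U'$ of those that kill $y$. Both are free over $\Z/p^N$, stable under $\Delta$ and isotropic, and they are dual to each other.

The group $S(Q)$ embeds in $U/pU$. Lift its basis to elements $e_1,\dots,e_s\in U$ of weights $w_1,\dots,w_s$, and choose a $\Delta$-stable complement $U_1$ to their span in $U$. Let $e_1^*,\dots,e_s^*\in U'$ be orthogonal to $U_1$ and dual to the $e_i$. Then $e_j^*$ has weight $-w_j$.

Let $\cR'$ be the set of primes in $\cR\setminus\{r_0\}$ that also split completely in $F_{Q\cup Y}$. For distinct $r_1,\dots,r_m\in\cR'$, consider the group ring and the cocycle
\[
R_m=(\cO/p^N)[\mu_p^m],\qquad\Psi=\kappa_{a_0}\cdot[(\kappa_{r_1},\dots,\kappa_{r_m})]\colon G_\Q\to R_m^\times .
\]
Here $\Delta$ acts on both $\cO$ and $\mu_p^m$. The ring $R_m$ is local with residue field $\F_p$. The restriction of $\Psi$ to $G_k$ is a character, and $\Psi\cdot\iota\Psi=1$.

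For a finite $R_m$-module $M$, let $G_k$ act on $M$ through $\Psi$. The Cartier dual of $T\otimes M$ is $T\otimes M^\vee$, where $R_m$ acts on the Pontryagin dual $M^\vee$ through $\iota$. We define local conditions $L_v(M)\subset H^1(k_v,T\otimes M)$ at the finite places as follows.

At $v\in\Sigma\cup Q$ we have $T\otimes M=T_0\otimes_\cO M$, where $T_0=T\otimes\cO(\kappa_{a_0})$. Let $\Lambda_v\subset H^1(k_v,T_0)$ be the Bloch--Kato subgroup. For $v\nmid p$ it is the whole group, which is finite. For $v\mid p$ it is the $\cO$-span of the Kummer image, which is saturated of rank $p-1$. We put $L_v(M)=\Lambda_v\otimes_\cO M$. This injects into $H^1(k_v,T\otimes M)$, and
\begin{equation}\label{eq:local}
L_v(M)^\perp=L_v(M^\vee),\qquad\len L_v(M)-\len H^0(k_v,T\otimes M)=\rank\Lambda_v\cdot\len M .
\end{equation}
Indeed, both statements may be checked for $M=\cO/\pi^j$. The first is then \cite[Prop.~1.4.3]{Rub}, and the second follows from $H^0(k_v,T_0/\pi^j)=\Lambda_v[\pi^j]$.

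At silent places the local cohomology is zero. At the other places outside $Y$ we take the unramified condition.

At $Y$ the character $\Psi$ is trivial, so the local cohomology is $(U\oplus U')\otimes M$. To make this identification, we fix one place of $\overline\Q$ above each $y\in Y$ and use its conjugates under the elements $\tilde\delta$. We define
\[
\cS^-(M)\subset\cS(M)\subset\cS^+(M)
\]
to be the Selmer groups with the following conditions at $Y$, respectively:
\[
U_1\otimes M,\qquad U\otimes M,\qquad(U\oplus\langle e_1^*,\dots,e_s^*\rangle)\otimes M .
\]
The first and the last of these structures are dual to each other. As in the proof of Proposition~\ref{prop:twist}, we have $\cS(\F_p)=S(Q)$. Hence $\cS^-(\F_p)=0$.

\begin{lemma}\label{lem:free}
Taking the coordinates of $\loc_Y$ along $e_1,\dots,e_s$ gives an isomorphism $\cS^+(M)\to M^s$.
\end{lemma}

\begin{proof}
The functor $M\mapsto H^1(k,T\otimes M)$ is left exact, since $H^0$ vanishes. The quotient of local cohomology by each of our conditions is also left exact in $M$. At $\Sigma\cup Q$ this holds because, by \eqref{eq:local}, the quotient is dual to $\Lambda_v\otimes M^\vee$. At the unramified places the quotient is the module of Frobenius invariants in $\Hom(I_v,T\otimes M)$. At $Y$ it is a direct sum of copies of $M$. So the three Selmer functors are left exact. By induction on the length, $\cS^-(M)=0$ for every $M$.

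Now apply (D1). By \eqref{eq:local}, the place above $p$ contributes $(p-1)\len M$. The $(p-1)/2$ complex places cancel this contribution, and $Y$ contributes $s\len M$. So $\len\cS^+(M)=s\len M$.

For $M=\F_p$ it follows that $\cS^+(\F_p)=S(Q)$, and the map is an isomorphism by the choice of the $e_i$. By left exactness the map is injective for every $M$, and by comparing lengths it is bijective.
\end{proof}

A \emph{coefficient ring} is a quotient $R$ of some $R_m$ by a proper $\Delta$-stable ideal. The group $G_\Q$ acts on $T\otimes R$ by $g(t\otimes c)=gt\otimes\Psi(g)g(c)$. So $\Delta$ acts semilinearly on $\cS^+(R)$. Our identification at $Y$ is $\Delta$-equivariant, because $\Psi(\tilde\delta)=1$. By Lemma~\ref{lem:free}, $\cS^+(R)$ has a unique $R$-basis $x_1,\dots,x_s$ such that
\begin{equation}\label{eq:H}
\loc_Yx_i\equiv e_i+\sum_jH_{ij}\,e_j^*\pmod{U_1\otimes R}
\end{equation}
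for some $H_{ij}\in R$. We write $H(R)=(H_{ij})$. By uniqueness, this matrix is compatible with passing to quotient rings. This includes forgetting one of the primes $r_i$, since there is no local cohomology there. By \eqref{eq:H},
\begin{equation}\label{eq:ker}
\cS(R)\simeq\{c\in R^s: cH(R)=0\}.
\end{equation}

\begin{definition}
A matrix $H\in M_s(R)$ is \emph{admissible} if its entries lie in the maximal ideal, each $H_{ij}$ has weight $w_i+w_j$, and $H_{ij}+\iota H_{ji}=0$.
\end{definition}

\begin{lemma}\label{lem:adm}
The matrix $H(R)$ is admissible.
\end{lemma}

\begin{proof}
We have $H(\F_p)=0$, because $\cS^+(\F_p)=\cS(\F_p)$. By uniqueness, $x_i$ has weight $w_i$. So $H_{ij}$ has weight $w_i+w_j$.

The Weil pairing gives a $G_\Q$-equivariant pairing on $T\otimes R$ with values in $R(1)$, namely
\[
(t\otimes c,\,t'\otimes c')=c\,\iota(c')\otimes(t,t').
\]
It induces $R$-valued Hermitian pairings on local cohomology, for which each $L_v(R)$ is isotropic. The local invariants of $x_i\cup x_j$ sum to zero. By \eqref{eq:H}, this sum is $H_{ij}+\iota H_{ji}$.
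\end{proof}

\subsection{Adding one silent prime}
Let
\[
D_m=\F_p[\eps_1,\dots,\eps_m]/(\eps_1^2,\dots,\eps_m^2).
\]
This is a coefficient ring: we send $\pi$ to $0$, and the element $\zeta$ of the $i$-th factor of $\mu_p^m$ to $1+\eps_i$. Each $\eps_i$ has weight $1$.

\begin{proposition}\label{prop:one}
Let $m\geq0$, and let $r_1,\dots,r_m\in\cR'$ be such that $H(D_m)=0$. For every admissible matrix $B$ over $D_{m+1}$ that is divisible by $\eps_{m+1}$, there are infinitely many $r_{m+1}\in\cR'$ with $H(D_{m+1})=B$.
\end{proposition}

\begin{proof}
Write $D=D_m$ and $\eps=\eps_{m+1}$. For $B'\in M_s(D)$, the matrix $\eps B'$ is admissible exactly when
\begin{equation}\label{eq:herm}
B'_{ij}=\iota B'_{ji}\quad\text{and}\quad B'_{ij}\text{ has weight }w_i+w_j-1\qquad\text{for all }i,j .
\end{equation}
We identify $\mu_p$ with $\F_p$ as a $G_k$-module by means of $\zeta$.

Choose cocycles on $G_k$ that represent the classes $x_i\in H^1(k,V\otimes D)$. As $H(D)=0$, these classes lie in $\cS(D)$. So $x_i\cup x_j\in H^2(k,\mu_p)\otimes D$ is locally trivial, and hence zero. Choose cochains $z_{ij}$ with $dz_{ij}=x_i\cup x_j$.

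Let $P$ be a finite set of primes that contains the primes of $\Sigma\cup Q\cup Y$ and $r_0,\dots,r_m$, and outside which all these cochains are unramified. If $g\in G_k$ acts on $V$ as $-1$, then $g-1$ is invertible on $V\otimes D$, and we put
\[
c_{ij}(g)=z_{ij}(g)-\big((g-1)^{-1}x_i(g),\,x_j(g)\big),\qquad\Theta(g)=\sum_{\delta\in\Delta}c(\tilde\delta g\tilde\delta^{-1})\in M_s(D).
\]
The function $\Theta$ is locally constant.

\emph{Claim.} Let $r=r_{m+1}\notin P$ be a prime whose Frobenius $g$ acts as $-1$ on $V$ and trivially on $F_P$. Then $H(D_{m+1})=\pm\eps\,\Theta(g)$, with a sign that does not depend on $r$.

\emph{Proof of the claim.} Write $H(D_{m+1})=\eps H'$, and $\kappa_r=\zeta^\psi$ on $G_k$. Represent the basis of $\cS^+(D_{m+1})$ by cocycles $x_i+\eps y_i$. The cocycle condition says that $dy_i=-\psi\cup x_i$. Therefore
\[
u_{ij}=y_i\cup x_j-\psi\cup z_{ij}
\]
is a $2$-cocycle on $G_k$ with values in $D(1)$. We compute its local invariants.

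Above $P$ the character $\psi$ vanishes, so $y_i$ is a local cocycle and $u_{ij}=y_i\cup x_j$. Away from $Y$, both $y_i$ and $x_j$ lie in $L_v(D)$, and the invariant is zero. By \eqref{eq:H}, the invariants at $Y$ sum to $H'_{ij}$. Outside $P\cup\{r\}$ all the cochains are unramified, and the invariant is zero.

Let $v\mid r$. The module $V\otimes D$ has no cohomology at $v$, so locally $x_i=dt_i$ for a unique $t_i$. The cochain $y_i-\psi\cup t_i$ is then a cocycle, hence a coboundary. So $u_{ij}$ is cohomologous to $-\psi\cup(z_{ij}-t_i\cup x_j)$. The cochain $z_{ij}-t_i\cup x_j$ is an unramified homomorphism, and its value on a Frobenius element $g_v$ is $c_{ij}(g_v)$. Since $\psi$ is the Kummer character of a uniformizer, the invariant at $v$ is $\pm c_{ij}(g_v)$.

The elements $g_v$ for $v\mid r$ can be taken to be the $\tilde\delta g\tilde\delta^{-1}$. The sum of all the invariants is zero, and the claim follows.

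Choose $g_0$ acting as $-1$ on $V$ and trivially on $F_P$. By the claim, the Chebotarev density theorem and Lemma~\ref{lem:adm}, the matrix $\Theta(g_0)$ satisfies \eqref{eq:herm}. So it suffices to show that we can change $\Theta(g_0)$ by any matrix satisfying \eqref{eq:herm}, without changing the action of $g_0$ on $V$ and $F_P$.

Let $F=k(V,\sqrt[p]{r_1},\dots,\sqrt[p]{r_m})$. The homomorphism $(x_1,\dots,x_s)\colon G_F\to(V\otimes D)^s$ has $G_k$-stable image. Inertia at $r_i$ acts through the powers of $1+\eps_i$, so the image is a $D$-submodule. It surjects onto $V^s$ by Lemma~\ref{lem:surj}. By Nakayama's lemma the homomorphism is surjective.

Let $\gamma\in[G_F,G_F]$. Then $x_i(\gamma)=0$, so $z(\gamma g)=z(\gamma)+z(g)$ for every $g\in G_k$. For $g_1,g_2\in G_F$, the equation $dz_{ij}=x_i\cup x_j$ gives
\[
z_{ij}([g_1,g_2])=\big(x_i(g_2),x_j(g_1)\big)-\big(x_i(g_1),x_j(g_2)\big)=b_{ij}+\iota b_{ji},\qquad b_{ij}=\big(x_i(g_2),x_j(g_1)\big).
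\]
By the surjectivity just proved, $b$ can be any matrix with a single nonzero entry. Since $p$ is odd, $z(\gamma)$ can be any Hermitian matrix.

The class $x_i$ has weight $w_i$, so $x_i(\tilde\delta g\tilde\delta^{-1})=\omega(\delta)^{-w_i}\tilde\delta x_i(g)$ for $g\in G_F$. Taking into account the action of $\delta$ on $\mu_p$, we obtain
\[
z_{ij}(\tilde\delta\gamma\tilde\delta^{-1})=\omega(\delta)^{1-w_i-w_j}\,\delta\big(z_{ij}(\gamma)\big).
\]
So if $z(\gamma)$ satisfies \eqref{eq:herm}, then $\Theta(\gamma g_0)=\Theta(g_0)+(p-1)z(\gamma)$. As $\gamma$ acts trivially on $V$ and on the abelian field $F_P$, the proposition follows from the claim and the Chebotarev density theorem.
\end{proof}

\subsection{All admissible matrices occur}
For $f=(f_1,\dots,f_m)\in\F_p^m$, consider the map $R_m\to\cO/p^N$ that sends $[(\zeta_1,\dots,\zeta_m)]$ to $\prod_i\zeta_i^{f_i}$. It makes $\cO/p^N$ a coefficient ring, in which $\Psi$ becomes $\kappa_a$ for $a=a_0\prod_i r_i^{f_i}$. Let $\Phi(f)\in M_s(\cO/p^N)$ be the image of $H(R_m)$.

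The local conditions that define $\cS(\cO/p^N)$ are the preimages of those that define $Z_a$. So \eqref{eq:ker} gives an isomorphism of $\cO$-modules
\begin{equation}\label{eq:Z}
Z_a[p^N]\simeq\{c\in(\cO/p^N)^s: c\,\Phi(f)=0\}.
\end{equation}

\begin{theorem}\label{thm:onto}
There are $r_1,\dots,r_m\in\cR'$ such that every admissible matrix over $\cO/p^N$ is a value of $\Phi$.
\end{theorem}

\begin{proof}
Let $\cH$ be the additive group of admissible matrices over $\cO/p^N$, and let $\cH_j$ be the subgroup of those divisible by $\pi^j$. Then $\cH_1=\cH$, and $\cH_d=0$ for $d=N(p-1)$. For $1\leq j<d$, multiplication by $\pi^j$ identifies $\cH_j/\cH_{j+1}$ with
\[
\mathcal B_j=\big\{b\in M_s(\F_p):\ b+(-1)^jb^{\mathsf T}=0,\ \ b_{il}=0\text{ unless }w_i+w_l\equiv j\bmod(p-1)\big\}.
\]
If $b\in\mathcal B_j$, then $b$ times a product of $j$ distinct $\eps_i$ is admissible.

We first compute differences of $\Phi$, for any choice of primes. Put $\partial_v\Phi(f)=\Phi(f+v)-\Phi(f)$. Expanding $H(R_m)$ in the group elements, we have $\Phi(f)=\sum_{h\in\F_p^m}A_h\zeta^{h\cdot f}$ with $A_h\in M_s(\cO/p^N)$. Hence
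\begin{equation}\label{eq:diff}
\partial_{v_1}\cdots\partial_{v_j}\Phi(f)=\sum_hA_h\zeta^{h\cdot f}\prod_{t=1}^j(\zeta^{h\cdot v_t}-1)\equiv\pi^j\beta_j(v_1,\dots,v_j)\pmod{\pi^{j+1}},
\end{equation}
where $\beta_j(v_1,\dots,v_j)=\sum_h(A_h\bmod\pi)\prod_t(h\cdot v_t)$. The form $\beta_j$ is multilinear and independent of $f$. Its value on the standard basis vectors with distinct indices $i_1,\dots,i_j$ is the coefficient of $\eps_{i_1}\cdots\eps_{i_j}$ in $H(D_m)$.

We now choose the primes. Let $\ell$ be a large integer. Applying Proposition~\ref{prop:one} repeatedly with $B=0$, choose $m_0=d\ell$ primes with $H(D_{m_0})=0$. Divide their indices into blocks $\mathcal I_1,\dots,\mathcal I_d$ of size $\ell$.

Next, consider each $j$ with $1\leq j<d$, each tuple $(i_1,\dots,i_{j-1})\in\mathcal I_1\times\dots\times\mathcal I_{j-1}$, and each $b\in\mathcal B_j$. For each such datum, apply Proposition~\ref{prop:one} to the first $m_0$ primes alone, with
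\[
B=b\,\eps_{i_1}\cdots\eps_{i_{j-1}}\eps_{m_0+1},
\]
to obtain one further prime. Choose these further primes to be distinct, and let $r_1,\dots,r_m$ be the list of all the primes chosen.

Let $\mathcal V_t\subset\F_p^m$ be the coordinate subspace belonging to $\mathcal I_t$. If $v_t\in\mathcal V_t$ for $t<j$, and $v_j$ is the basis vector attached to the datum $(i_1,\dots,i_{j-1};b)$, then
\[
\beta_j(v_1,\dots,v_j)=(v_1)_{i_1}\cdots(v_{j-1})_{i_{j-1}}\,b .
\]
So whenever $v_1,\dots,v_{j-1}$ are all nonzero, the linear map $\beta_j(v_1,\dots,v_{j-1},\cdot)\colon\F_p^m\to\mathcal B_j$ is surjective.

Let $\lambda$ be a nontrivial complex character of $\cH$, and let $j$ be maximal such that $\lambda$ is nontrivial on $\cH_j$. Write $\mathbb E$ for an average. For a complex function $\varphi$ on $\F_p^m$ and a subspace $\mathcal V$, the Cauchy--Schwarz inequality over the cosets of $\mathcal V$ gives
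\[
|\mathbb E_f\,\varphi(f)|^2\leq\mathbb E_{v\in\mathcal V}\,\mathbb E_f\,\varphi(f+v)\overline{\varphi(f)} .
\]
Apply this $j$ times, with the subspaces $\mathcal V_1,\dots,\mathcal V_{j-1}$ and $\F_p^m$. By \eqref{eq:diff},
\[
|\mathbb E_f\,\lambda(\Phi(f))|^{2^j}\leq\mathbb E_{v_1,\dots,v_j}\,\lambda\big(\pi^j\beta_j(v_1,\dots,v_j)\big)\leq(j-1)p^{-\ell}.
\]
The last inequality holds because the average over $v_j$ vanishes unless one of $v_1,\dots,v_{j-1}$ is zero.

The group $\cH$ and the integer $d$ do not depend on $\ell$. So for large $\ell$ we have $|\mathbb E_f\,\lambda(\Phi(f))|<1/|\cH|$ for every nontrivial $\lambda$. By Fourier inversion on $\cH$, every fibre of $\Phi$ is nonempty.
\end{proof}

\section{Shafarevich--Tate groups over fields of degree $p$}\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-2}]
Let $C$ be as in Lemma~\ref{lem:Q}, and put $n_0=\dim C^\Delta$. Write $A=\prod_{i=1}^n\Z/p^{\alpha_i}$ with all $\alpha_i\geq1$, and choose $N\geq2$ larger than every $\alpha_i$. Take the set $Q$ and the basis of $S(Q)$ given by Lemma~\ref{lem:Q}, so that $s=2n+\nu$.

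Define a matrix $H$ over $\cO/p^N$ by
\[
H_{i,n+i}=H_{n+i,i}=p^{\alpha_i-1}\pi^{p-2}\qquad(1\leq i\leq n),
\]
with all other entries zero. The nonzero entries lie in the maximal ideal, have weight $-1=w_i+w_{n+i}$, and are negated by $\iota$. So $H$ is admissible. By Theorem~\ref{thm:onto} and \eqref{eq:Z}, there is an $a$ such that
\[
Z_a[p^N]\simeq(\cO/p^N)^\nu\oplus\bigoplus_{i=1}^n\big(\cO/\pi^{(p-1)\alpha_i-1}\big)^2 .
\]

We now use Proposition~\ref{prop:twist}. Identify $C$ with a $\Delta$-stable complement of $Z_a[\pi]=S(Q)$ in $X_a[\pi]=S^Q$. Since $\pi X_a=Z_a$, the module $C$ injects into $X_a/\pi X_a$. So there is a $\Delta$-stable decomposition of $\cO$-modules $X_a=C\oplus X'$. We have $\pi X'=Z_a$ and $\dim X'[\pi]=s=\dim Z_a[\pi]$. Thus the indecomposable summands of $X'$ are obtained from those of $Z_a$ by increasing each finite length by one. It follows that
\[
X'':=X'[p^N]\simeq(\cO/p^N)^\nu\oplus\bigoplus_{i=1}^n(\cO/p^{\alpha_i})^2 .
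\]

Each quotient $p^jX''/p^{j+1}X''$ is free over $\cO/p=\F_p[\pi]/(\pi^{p-1})$. The graded pieces of its $\pi$-adic filtration are the twists of the first piece by $1,\omega,\dots,\omega^{p-2}$. So the dimension of its space of $\Delta$-invariants equals its rank over $\cO/p$. Taking $\Delta$-invariants is exact, so for $K=\Q(\sqrt[p]{a})$ we get
\[
\Sel(E/K)[p^N]\simeq C^\Delta\oplus(X'')^\Delta\simeq(\Z/p)^{n_0}\times(\Z/p^N)^\nu\times A\times A .
\]

By the Cassels--Tate pairing, $\Sel(E/K)\simeq(\Q_p/\Z_p)^t\times B\times B$ for some $t\geq0$ and some finite group $B$. The number of factors $\Z/p^N$ in its $p^N$-torsion is $\nu\leq1$. Hence $t=\nu$ and $B$ is killed by $p^{N-1}$. This gives the asserted structure of $\Sel(E/K)$.

The field $K$ is ramified at $r_0$, which was an arbitrary prime of $\cR$. So we obtain infinitely many fields. If $\Sel_p(E/k)=0$, then $\nu=n_0=0$. In that case $\Sel(E/K)$ is finite, so $E(K)$ is finite and $\Sha(E/K)[p^\infty]=\Sel(E/K)$.
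\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cubic}]
The mod $3$ representation of $E$ is surjective \cite[\S5.5]{Ser}. The group $\Sel_3(E/\Q(\mu_3))$ is the direct sum of the $3$-Selmer groups over $\Q$ of $E$ and of its quadratic twist by $-3$. These curves have conductors $11$ and $99$. Both have analytic rank $0$ and analytic order of $\Sha$ equal to $1$ \cite{Cre}. As in the proof of Corollary~\ref{cor:all}, both Selmer groups vanish by \cite{Miller}. Now apply Theorem~\ref{thm:main-2}.
\end{proof}

\end{document}
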